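\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{\bf THEOREM}[section]
\newtheorem{lemma}{\bf LEMMA}[section]
\newtheorem{corollary}{\bf COROLLARY}[section]
\newtheorem{remark}{\bf REMARK}[section]
\newtheorem{definition}{\bf DEFINITION}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\title{Optimal rate of emergence of a single shock for\\ multidimensional scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a perturbed non characteristic shock of a scalar conservation law in several space dimensions returns to a single shock. For every $C^{1,1}$ flux and every bounded, compactly supported perturbation, the $L^1$ distance to the limiting shock is $O(1/t)$. For the multidimensional Burgers equation this rate is optimal in every dimension $d\ge2$, so the finite time emergence known for $d=1$ fails. This answers a question of Serre. The proof combines comparison with single shocks, $L^1$ contraction and a structure theorem with bounds for solutions which are almost two valued.
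\end{abstract}

\section{Introduction}

Let $f\in C^{1,1}_{\rm loc}(\R;\R^d)$ and $u_0\in L^\infty(\R^d)$. We study the Cauchy problem
\begin{align}
u_t+\dv f(u)&=0, && x\in\R^d,\ t>0,\label{eq}\\
u(0,x)&=u_0(x), && x\in\R^d.\label{data}
\end{align}
Solutions are always entropy solutions in the sense of Kruzhkov \cite{Kr}. Our concern is the large time behaviour of $u$ when $u_0$ is a perturbation, of arbitrary size, of a shock between two constant states $u_->u_+$.

For $d=1$ the perturbation disappears in finite time. This was proved for convex flux by Liu \cite{Liu} and by Shearer and Dafermos \cite{SD}. Adimurthi and Ghoshal \cite{AG} treated classes of non convex fluxes and bounded the time by a multiple of the length of the perturbed interval. They trap $u$ between two solutions which become single shocks, use $L^1$ contraction to show that the unresolved zone has become smaller, and restart the argument.

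For $d\ge2$ the front of a shock between two constants need not be flat, and a perturbation changes its shape for ever. Serre \cite{Se} described all such shocks and proved that the uniformly non characteristic ones are asymptotically stable: $u(t)$ converges in $L^1$ to another shock between the same states. His theorem covers non degenerate fluxes when $u_+\le u_0\le u_-$. Through the dispersive estimate of \cite{SS}, it covers general perturbations for the Burgers flux
\begin{equation}\label{burgers}
f(u)=(u^2,u^3,\dots,u^{d+1}).
\end{equation}
The proof uses compactness and LaSalle's principle, and the rate of convergence is left open in the introduction of \cite{Se}. Rates are known in the presence of viscosity \cite{HZ,KO} or of a dissipative source \cite{DR}. The recent work \cite{CCVW} gives $L^2$ estimates near planar shocks in the inviscid limit, on bounded time intervals. For \eqref{eq} itself we know of no rate when $d\ge2$, even for planar shocks of \eqref{burgers}.

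This paper answers the following questions for $d\ge2$.
\begin{itemize}
\item[1.] At which rate does $u(t)$ approach a single shock?
\item[2.] Does the single shock emerge in finite time, as it does for $d=1$?
\end{itemize}
We follow the scheme of \cite{AG}: trap, contract and restart. In several dimensions the trapping shocks never approach each other, so the gain at each step has to come from elsewhere. We obtain it from a structure theorem, which says that a solution close to a two valued function is close to a single shock.

\subsection{Main results}

After an affine change of $u$, and in the frame moving with velocity $\frac{f(u_-)-f(u_+)}{u_--u_+}$, we may assume
\[
u_-=1,\qquad u_+=0,\qquad f(0)=f(1)=0 .
\]
We do so throughout.

\begin{definition}[Single shock]
A single shock is a time independent solution of \eqref{eq} which takes only the values $0$ and $1$.
\end{definition}

\noindent{\it Notation:} $B_r(x)$ is the open ball and $B_r=B_r(0)$. For $s\in[0,1]$ we write
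\[
\g(s)=s(1-s),\qquad g(s)=-f(s)=\g(s)e(s).
\]
The function $e:[0,1]\to\R^d$ is Lipschitz, with $e(0)=-f'(0)$ and $e(1)=f'(1)$. Let $K$ be the closed convex cone generated by $e([0,1])$. A function $V$ is {\it $K$-monotone} if $V(x+z)\le V(x)$ for all $x\in\R^d$, $z\in K$.

\medskip
\noindent{\it Hypothesis} (\textbf{H}): There are $c_0>0$ and a $1$-Lipschitz function $\tau:\R^d\to\R$ with $\tau(0)=0$ such that
\begin{equation}\label{H}
e(s)\cdot\nabla\tau(x)\ge c_0\qquad\text{for all } s\in[0,1]\text{ and a.e. }x .
\end{equation}
We set $U=\one_{\{\tau<0\}}$ and $S_R=\{|\tau|<R\}$.

\medskip
For a Lipschitz front $x_d=\psi(x')$ one takes for $\tau$ a multiple of $x_d-\psi(x')$. Then \eqref{H} says that the Oleinik and Lax inequalities are strict, uniformly along the front. For the flux \eqref{burgers} this is exactly Serre's notion of a uniformly non characteristic shock. We assume neither convexity nor genuine nonlinearity.

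\begin{theorem}[Main Theorem]\label{main}
Assume {\rm(\textbf{H})}. Let $R>0$, $m\ge1$, $\|u_0\|_\infty\le m$, and let $u$ be the solution of \eqref{eq}, \eqref{data}.
\begin{itemize}
\item[I.] If $u_0=U$ outside $B_R$, then there is a single shock $U_\infty$ such that
\begin{equation}\label{rate1}
\|u(t)-U_\infty\|_{L^1(\R^d)}\le \frac{CR^{d+1}}{t}\qquad\text{for all }t>0 .
\end{equation}
\item[II.] Let $u_0=U$ outside the strip $S_R$. If $0\le u_0\le1$, or if $\tau$ is linear, then there is a single shock $U_\infty$ such that
\begin{equation}\label{rate2}
\sup_{x_0\in\R^d}\|u(t)-U_\infty\|_{L^1(B_R(x_0))}\le \frac{CR^{d+1}}{t}\qquad\text{for all }t>0 .
\end{equation}
\item[III.] If $u_0=U$ outside $S_R$, $0\le u_0\le 1$ and $u_0$ is $K$-monotone, then $u(t)$ is a single shock for $t\ge 2R/c_0$.
\end{itemize}
The constant $C$ depends only on $f,c_0,m$, and on $\nabla\tau$ in the linear case of II.
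\end{theorem}

The rate is optimal as soon as some admissible direction is sonic at an end state, in the following sense.

\medskip
\noindent{\it Hypothesis} (\textbf{S}): There is $\nu\in\R^d$ with $\nu\cdot e(0)=0$ and $\nu\cdot e(s)\ge s$ for $s\in[0,1]$.

\medskip
The vector $\nu$ has nothing to do with the normals of $U$. For the flux \eqref{burgers} and any $u_->u_+$, the components of $e$ are polynomials of degrees exactly $0,1,\dots,d-1$. Hence (\textbf{S}) holds for the Burgers equation whenever $d\ge2$.

\begin{theorem}[Optimality]\label{opt}
Assume {\rm(\textbf{H})} and {\rm(\textbf{S})}. There is $c>0$ such that the following hold, with data taking only the values $0$ and $1$.
\begin{itemize}
\item[1.] For all $T\ge R>0$ there is $u_0$, equal to $U$ outside $B_R$, such that $\|u(T)-V\|_{L^1(B_R)}\ge cR^{d+1}/T$ for every single shock $V$.
\item[2.] There is $u_0$, equal to $U$ outside $B_1$, such that $\|u(t)-U_\infty\|_{L^1(\R^d)}\ge c\,t^{-1}(\log t)^{-2d-2}$ for all $t\ge2$.
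\item[3.] For every positive function $\vartheta$ with $\vartheta(t)\to0$ as $t\to\infty$, there is $u_0$, equal to $U$ outside $B_1$, such that $\limsup_{t\to\infty}t\,\|u(t)-U_\infty\|_{L^1(\R^d)}/\vartheta(t)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Part II requires no decay along the front, so it includes periodic perturbations of a planar front. We do not determine the best rate when {\rm(\textbf{S})} fails, nor do we give a formula for $U_\infty$.
\end{remark}

\begin{corollary}
Assume {\rm(\textbf{H})} and $u_0-U\in L^1\cap L^\infty(\R^d)$. There is a single shock $U_\infty$ such that, for all $R,t>0$,
\[
\|u(t)-U_\infty\|_{L^1(\R^d)}\le \frac{CR^{d+1}}{t}+2\int_{|x|>R}|u_0-U|\,dx .
\]
\end{corollary}
\begin{proof}
Let $u^R$ be the solution with data $u_0$ in $B_R$ and $U$ outside, and let $\eta_R$ be the last integral. By contraction $\|u(t)-u^R(t)\|_1\le\eta_R$. By part I, $u(t)-U$ is therefore Cauchy in $L^1$ as $t\to\infty$, and the limit $U_\infty$ of $u(t)$ satisfies $\|U_\infty-U^R_\infty\|_1\le\eta_R$. Thus $U_\infty$ is a single shock, and the triangle inequality gives the estimate.
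\end{proof}

\subsection{Outline of the paper}

Section 2 contains the structure theorem. Each entropy inequality shows that some function close to $u$ is almost monotone in one direction $e(k)$. The difficulty is to pass from these many functions to one $K$-monotone function without losing in the exponent. This is done in Lemma \ref{cone}.

Section 3 proves the Main Theorem in three steps.
\begin{itemize}
\item[Step 1.] For data trapped between two single shocks, let $M(T)$ measure how much $u$ can still change after time $T$. At some time in $[T,2T]$ the local integral of $u(1-u)$ is at most $CM(T)/T$. The structure theorem and $L^1$ contraction give $M(2T)\le C\sqrt{M(T)/T}$, and we iterate.
\item[Step 2.] Values outside $[0,1]$ are absorbed in a time proportional to $R$.
\item[Step 3.] Monotone data are treated with an interaction functional.
\end{itemize}
The counter examples which prove Theorem \ref{opt} close Section 3. Three auxiliary lemmas are proved in Section 4 (appendix).

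\section{Structure theorem for almost two valued solutions}

\subsection{Preliminaries}

We use the following facts from \cite{Kr}. Solutions belong to $C([0,\infty);L^1_{\rm loc})$ and have finite speed of propagation. For two solutions $u,v$, the function $t\mapsto\int(u-v)_+\,dx\in[0,\infty]$ is non increasing. This contains both the comparison principle and the $L^1$ contraction.

Assume (\textbf{H}) and put $c_1=c_0/\max|e|\le1$. By \eqref{H},
\begin{equation}\label{tau}
\tau(x+\la e(s))\ge\tau(x)+c_0\la\quad(\la\ge0),\qquad \tau(x+z)\ge\tau(x)+c_1|z|\quad(z\in K).
\end{equation}
In particular the level sets of $\tau$ are null sets. Taking $n=\nabla\tau/c_0$ at a suitable point, we fix a vector with
\begin{equation}\label{n}
|n|\le1/c_0,\qquad n\cdot e(s)\ge1\quad\text{for }s\in[0,1].
\end{equation}

\begin{definition}
Let $P$ be a convex cone. A Borel set $E$ is a lower set for $P$ if $E-P\subset E$, and an upper set if $E+P\subset E$. A band is the intersection of a lower set and an upper set. When no cone is named, $P=K$.
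\end{definition}

The next lemma is essentially contained in \cite[Section 2]{Se}.

\begin{lemma}\label{shocks}
Up to null sets, the single shocks are the functions $\one_E$ with $E$ a lower set.
\end{lemma}
\begin{proof}
Let $V(x)\in\{0,1\}$. Then $f(V)=0$. For $0<k<1$ the flux of the entropy $|V-k|$ is $(2V-1)g(k)$, and for other $k$ it is constant. So $V$ is a solution if and only if $e(k)\cdot\nabla V\le0$ in distributions for all $k\in(0,1)$. Indicators of lower sets have this property. Conversely, if it holds, the mollifications of $V$ are $K$-monotone. Their upper limit $V^*$ along a sequence is $K$-monotone and equals $V$ a.e. Take $E=\{V^*>1/2\}$.
\end{proof}

By \eqref{tau}, the sets $\{\tau<a\}$ are lower sets. So are, for $\tau(x_*)=0$ and $r>0$, the sets
\begin{equation}\label{barrier}
E^\pm=\{x:\ \tau(x)<\pm c_1(r-|x-x_*|)_+\}.
\end{equation}
They satisfy
\begin{equation}\label{barrier2}
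E^-\subset\{\tau<0\}\subset E^+,\qquad B_{c_1r/2}(x_*)\subset E^+\setminus E^-\subset B_r(x_*).
\end{equation}

We need two lemmas on monotone approximation, both proved in the appendix. The first adapts the directed Poincar\'e inequality of Ferreira Pinto \cite{FP}, whose proof by rearrangement goes back to the sorting argument of \cite{GGLRS}.

\begin{lemma}\label{orthant}
Let $Z\subset\R^l$ be a bounded band for the cone $[0,\infty)^l$, which meets each line parallel to a coordinate axis in length at most $L$. Let $w,W_1,\dots,W_l\in C^1(\R^l)$, and let $\alpha$ be a bounded Borel function with $|W_i-w|\le\alpha$ and $\pa_iW_i\le\alpha$ on $Z$. Then there is a bounded Borel function $Y$ on $Z$, with $Y(p)\le Y(q)$ whenever $p-q\in[0,\infty)^l$, such that
\[
\int_Z|Y-w|\le2l(1+L)\int_Z\alpha .
\]
\end{lemma}

For the second, let $e_1,\dots,e_N\in\R^d$ satisfy $n\cdot e_i\ge1$, and let $P$ be the convex cone which they generate. Given $\kappa_1,\dots,\kappa_N>0$, put
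\begin{equation}\label{cost}
\kappa(z)=\min\Big\{\sum\kappa_i\la_i:\ \la_i\ge0,\ \sum\la_ie_i=z\Big\},\qquad z\in P.
\end{equation}
This function is subadditive, piecewise linear and continuous on $P$. Let $\mathcal V$ be the set of Borel functions $V:\R^d\to[0,1]$ with $V(x+z)\le V(x)+\kappa(z)$ for all $x\in\R^d$, $z\in P$. The following is a form of Kantorovich duality. Its discrete analogue is the matching of violating pairs in \cite{FLNRRS}.

\begin{lemma}\label{dual}
Let $\Omega\subset\R^d$ be compact, let $w:\Omega\to[0,1]$ be continuous, and put $\Gamma=\{(p,q)\in\Omega^2:p-q\in P\}$. There are $V\in\mathcal V$ and a measure $\pi\ge0$ on $\Gamma$, whose two marginals add up to Lebesgue measure on $\Omega$, such that
\begin{gather}
V(p)-V(q)=\kappa(p-q)\qquad\text{for $\pi$-a.e. }(p,q),\label{tight}\\
\int_\Omega|V-w|\,dx=\int_\Gamma h\,d\pi,\qquad\text{where } h(p,q)=w(p)-w(q)-\kappa(p-q).\label{value}
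\end{gather}
\end{lemma}

\subsection{Structure theorem with bounds}

In the next lemma it is essential that the constant does not depend on the number $N$ of directions. The splitting of $\pi$ along the faces of the cost is borrowed from the theory of Monge's problem \cite{Su,AKP}.

\begin{lemma}\label{cone}
Let $e_1,\dots,e_N$ and $P$ be as above, and assume that the $e_i$ span $\R^d$. Let $\Omega$ be a compact band for $P$, and let $L$ be the oscillation of $n\cdot x$ on $\Omega$. Let $w,W_1,\dots,W_N\in C^1(\R^d)$ with $0\le w\le1$, and let $\alpha$ be a bounded Borel function such that
\[
|W_i-w|\le\alpha,\qquad e_i\cdot\nabla W_i\le\alpha\qquad\text{on }\Omega,\quad i=1,\dots,N.
\]
Then
\[
\inf_V\int_\Omega|V-w|\le d\,2^{d+1}(1+L)\int_\Omega\alpha ,
\]
where $V$ ranges over the $P$-monotone Borel functions from $\R^d$ to $[0,1]$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. For each $I\subset\{1,\dots,N\}$ such that $(e_i)_{i\in I}$ is linearly dependent, fix a non trivial relation $\sum_Ir_ie_i=0$. Choose $(\kappa_i)\in(0,\delta)^N$ outside the finitely many hyperplanes $\sum_Ir_i\kappa_i=0$. Then
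\begin{equation}\label{generic}
\#\{i:\ \xi\cdot e_i=\kappa_i\}\le d\qquad\text{for every }\xi\in\R^d .
\end{equation}
Take $V$ and $\pi$ from Lemma \ref{dual}. Let $G_i$ be the set of points at which the derivative of $V$ along $e_i$ exists and equals $\kappa_i$, and put $G_I=\bigcap_{i\in I}G_i$. These sets are Borel, because $\la\mapsto V(x+\la e_i)-\kappa_i\la$ is monotone and the derivative can be computed with rational increments.

Since $e_i\cdot DV\le\kappa_i$ and the $e_i$ span $\R^d$, we have $V\in BV_{\rm loc}$. At a.e. point the derivative along $e_i$ is then $e_i\cdot\nabla V$, where $\nabla V$ is the density of the absolutely continuous part of $DV$ \cite[Section 3.11]{AFP}. Hence \eqref{generic} gives
\begin{equation}\label{overlap}
\sum_I\one_{G_I}\le2^d\qquad\text{a.e.}
\end{equation}

The linear program \eqref{cost} has a basic optimal solution. So every $z\in P$ lies in one of the Borel sets
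\[
P_I=\Big\{z=\sum_{i\in I}\la_ie_i:\ \la_i>0,\ \kappa(z)=\sum_{i\in I}\kappa_i\la_i\Big\},\qquad (e_i)_{i\in I}\text{ linearly independent}.
\]
Write $\pi=\sum_I\pi_I$, with $\pi_I\ge0$ concentrated on $\{p-q\in P_I\}$. The part $\pi_\emptyset$ lives on the diagonal, where $h=0$.

\medskip
\noindent Claim: For $I\ne\emptyset$, $\displaystyle\int h\,d\pi_I\le2d(1+L)\int_{\Omega\cap G_I}\alpha$.

\medskip
Let $l=\#I$. Use coordinates $x=\sum_I\la_ie_i+y$, with $y$ orthogonal to these $e_i$, and normalize $dy$ so that $dx=d\la\,dy$. Put
\[
\Lambda(x)=\sum_I\kappa_i\la_i,\qquad \psi=\Lambda-V,\qquad \tilde w=w-\Lambda .
\]
As $V\in\mathcal V$, the function $\psi$ is non decreasing in each $\la_i$. For $\pi_I$-a.e. pair, $p$ and $q$ have the same $y$, every coordinate $\la_i$ of $p$ is strictly larger than that of $q$, and by \eqref{tight}
\begin{equation}\label{pairs}
\psi(p)=\psi(q),\qquad h(p,q)=\tilde w(p)-\tilde w(q).
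\end{equation}
Disintegrate $\pi_I=\int\pi^y\,dy$. For a.e. $y$, the measure $\pi^y$ is concentrated on such pairs in the slice $\Omega_y\subset\R^l$, and the sum of its marginals is at most $d\la$. Fix such a $y$.

For each of these pairs $\psi(\cdot,y)$ is constant on the box with corners $q$ and $p$, and this box has interior in $\R^l$. Only countably many level sets $\{\psi(\cdot,y)=a_j\}$ have interior. Hence $\pi^y$ is concentrated on $\bigcup_jZ_j\times Z_j$, where the sets $Z_j=\Omega_y\cap\{\psi(\cdot,y)=a_j\}$ are disjoint.

Each $Z_j$ is a bounded band for $[0,\infty)^l$. Since $n\cdot e_i\ge1$, it meets the coordinate lines in length at most $L$. Apply Lemma \ref{orthant} on $Z_j$ to $\tilde w$ and $W_i-\Lambda$, $i\in I$, and call the resulting function $Y_j$. As $Y_j(p)\le Y_j(q)$, \eqref{pairs} yields
\[
\int_{Z_j\times Z_j}h\,d\pi^y\le\int_{Z_j\times Z_j}\big(|\tilde w-Y_j|(p)+|\tilde w-Y_j|(q)\big)\,d\pi^y\le2l(1+L)\int_{Z_j}\alpha\,d\la .
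\]
A coordinate line meets $Z_j$ in an interval on which $\psi$ is constant. By Fubini's theorem, $d\la$-a.e. point of $Z_j$ therefore belongs to $G_I$. Summing over $j$,
\[
\int h\,d\pi^y\le2d(1+L)\int_{\Omega_y}\alpha\one_{G_I}\,d\la .
\]
Integration in $y$ proves the claim.

By \eqref{value}, the claim and \eqref{overlap}, $\int_\Omega|V-w|\le d\,2^{d+1}(1+L)\int_\Omega\alpha$. Finally $V-\delta\,n\cdot x$ is $P$-monotone. Truncate it to $[0,1]$ and let $\delta\to0$.
\end{proof}

Next we rewrite the entropy inequalities. The point is that the bound on $r_k$ is uniform as $k$ tends to $0$ or $1$.

\begin{lemma}\label{entropy}
For each $k\in(0,1)$ there are continuous functions $\theta_k,H_k:[0,1]\to\R$ and $r_k:[0,1]\to\R^d$ with
\begin{equation}\label{ebounds}
|\theta_k(s)-s|\le\frac{\g(s)}{\g(k)},\qquad |H_k(s)|\le\frac{\g(s)}{\g(k)},\qquad |r_k(s)|\le C\g(s),
\end{equation}
where $C$ depends only on $f$, such that every solution with values in $[0,1]$ satisfies
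\begin{equation}\label{eineq}
e(k)\cdot\nabla\theta_k(u)\le\pa_tH_k(u)+\dv r_k(u)\qquad\text{in distributions.}
\end{equation}
\end{lemma}
\begin{proof}
The reflection
\begin{equation}\label{reflect}
u(t,x)\mapsto1-u(t,-x),\qquad f(s)\mapsto f(1-s),\qquad \tau(x)\mapsto-\tau(-x)
\end{equation}
preserves \eqref{eq} and (\textbf{H}), so we may assume $k\le1/2$. Write $s\wedge k=\min(s,k)$. The entropy $(k-u)_+$ gives
\begin{equation}\label{kr}
\dv g(u\wedge k)\le\pa_t(u\wedge k)=\pa_t(u\wedge k-ku)+k\dv g(u).
\end{equation}
Define
\[
\theta_k(s)=\frac{\g(s\wedge k)}{\g(k)},\quad H_k(s)=\frac{s\wedge k-ks}{\g(k)},\quad r_k(s)=\frac{g(s)}{1-k}+\theta_k(s)\big(e(k)-e(s\wedge k)\big).
\]
Dividing \eqref{kr} by $\g(k)$ gives \eqref{eineq}.

For $s\le k$ we have $s\le\theta_k(s)=\g(s)/\g(k)$. For $s\ge k$ we have $\theta_k(s)-s=1-s\le\g(s)/k$. Also $0\le s\wedge k-ks\le\g(s)$. The last term of $r_k$ vanishes for $s\ge k$, and for $s<k$ it is bounded by ${\rm Lip}(e)\,k\g(s)/\g(k)\le2\,{\rm Lip}(e)\g(s)$. This proves \eqref{ebounds}.
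\end{proof}

\begin{theorem}[Structure Theorem]\label{structure}
Assume \eqref{n} and that $e([0,1])$ spans $\R^d$. For each $\rho\ge1$ there are $\rho'$ and $C$, depending only on $f,c_0,\rho$, with the following property. If $u$ is a solution with values in $[0,1]$, $\ep>0$ and
\begin{equation}\label{small}
\int_0^3\int_{B_{\rho'}}u(1-u)\,dx\,dt\le\ep^2,
\end{equation}
then there is a lower set $E$ such that
\begin{equation}\label{close}
\int_1^2\int_{B_\rho}|u-\one_E|\,dx\,dt\le C\ep .
\end{equation}
\end{theorem}

\begin{proof}
Fix $s_1,\dots,s_d\in(0,1)$ such that the $e(s_j)$ form a basis. We may assume that $\ep\le1/4$ and that all $s_j$ lie in $[\ep,1-\ep]$, since otherwise \eqref{close} is trivial. By \eqref{n}, the band $\Omega=(\overline B_\rho-K)\cap(\overline B_\rho+K)$ is compact, with diameter at most $C$. Choose $\rho'$ with $\Omega\subset B_{\rho'-2}$.

Let $\varphi_\ep$ be a standard radial mollifier in $\R^{1+d}$, supported in the ball of radius $\ep$, and write $F_\ep=F*\varphi_\ep$. Fix $0\le\chi\in C_c^\infty(1,2)$ with integral $1$, and put
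\[
\langle F\rangle(x)=\int\chi(t)F_\ep(t,x)\,dt,\qquad w=\langle u\rangle,\qquad b(x)=\ep^{-d}\int_0^3\int_{B_\ep(x)}\g(u)\,dy\,dt .
\]
By \eqref{small}, $\int_\Omega b\le C\ep^2$. Whenever $|F|\le\g(u)$,
\begin{equation}\label{moll}
\int_1^2|F_\ep(t,x)|\,dt\le Cb(x),\qquad\int_1^2|\nabla_xF_\ep(t,x)|\,dt\le\frac{Cb(x)}{\ep}.
\end{equation}

\noindent Claim 1: There is a $K$-monotone Borel function $V':\R^d\to[0,1]$ with $\int_{B_\rho}|V'-w|\le C\ep$.

\medskip
Choose $k_1,\dots,k_N\in[\ep,1-\ep]$, including the $s_j$, such that every point of $[0,1]$ is within $\ep$ of some $k_i$. Put $e_i=e(k_i)$ and $W_i=\langle\theta_{k_i}(u)\rangle$. By \eqref{eineq},
\[
e_i\cdot\nabla W_i\le-\int\chi'(t)\,\big(H_{k_i}(u)\big)_\ep\,dt+\dv\langle r_{k_i}(u)\rangle .
\]
Since $\g(k_i)\ge\ep/2$, \eqref{ebounds} and \eqref{moll} give
\[
|W_i-w|\le Cb/\ep,\qquad e_i\cdot\nabla W_i\le Cb/\ep,
\]
with $C$ independent of $i$. The cone $P$ generated by the $e_i$ lies in $K$, so $\Omega$ is a band for $P$. Lemma \ref{cone} with $\alpha=Cb/\ep$ provides a $P$-monotone function $V:\R^d\to[0,1]$ with $\int_\Omega|V-w|\le C\ep$.

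It remains to enlarge $P$ to $K$. Put $z_0=\sum_je(s_j)$. Expanding in the basis $e(s_j)$, we see that $y+C|y|z_0\in P$ for all $y\in\R^d$. As $e$ is Lipschitz, there is $C_1$ with $e(s)+C_1\ep z_0\in P$ for all $s\in[0,1]$. By \eqref{n}, the linear map $\Theta x=x+C_1\ep(n\cdot x)z_0$ sends $K$ into $P$. So $V'=V\circ\Theta$ is $K$-monotone.

On $B_\rho$, both $V(x)$ and $V'(x)$ lie between $V(x+z)$ and $V(x-z)$, where $z=C_1\ep|n|\rho\,z_0$. Along each line parallel to $z_0$, $V$ is monotone with values in $[0,1]$. Therefore $\int_{B_\rho}|V-V'|\le C|z|\le C\ep$. This proves Claim 1.

\medskip
\noindent Claim 2: $\int_1^2\int_{B_\rho}|u-w|\le C\ep$.

\medskip
From $u_t=\dv g(u)$ and \eqref{moll} we get $|u_\ep(t,x)-w(x)|\le Cb(x)/\ep$ for $1\le t\le2$. So it suffices to estimate $u-u_\ep$.

By \eqref{eineq} with $k=s_j$,
\[
e(s_j)\cdot\nabla u=\dv_{t,x}F_j-\mu_j,\qquad |F_j|\le C\g(u),\quad\mu_j\ge0 .
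\]
Testing with a cut-off function shows that $\mu_j(Q)\le C$, where $Q=(\frac12,\frac52)\times B_{\rho+1}$. Together with $u_t=\dv g(u)$, this gives, in the variables $X=(t,x)$,
\[
\pa_iu=\sum_{j=0}^d\pa_jF^{ij}+\mu^i\quad(0\le i\le d),\qquad \|F^{ij}\|_{L^2(Q)}\le C\ep,\quad|\mu^i|(Q)\le C .
\]
Here we used $\g(u)^2\le\g(u)$ and \eqref{small}. Consider the radial vector field
\[
\mathcal N(X)=\frac{X}{|\mathbb S^d|\,|X|^{d+1}}\int_{|X'|>|X|}\varphi_\ep(X')\,dX' .
\]
It is supported in $|X|\le\ep$ and satisfies $\|\mathcal N\|_1\le\ep$ and $\dv\mathcal N=\delta_0-\varphi_\ep$. The Fourier transform of $\pa_j\mathcal N^i$ is thus $\xi_i\xi_j(1-\hat\varphi_\ep)/|\xi|^2$, which is bounded by $2$. On $(1,2)\times B_\rho$ we have
\[
u-u_\ep=\sum_i\mathcal N^i*(\one_Q\mu^i)+\sum_{i,j}\pa_j\mathcal N^i*(\one_QF^{ij}).
\]
The first sum is $O(\ep)$ in $L^1$, and the second is $O(\ep)$ in $L^2$ by Plancherel's theorem. This proves Claim 2.

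\medskip
Let $E=\{V'>1/2\}$, which is a lower set. Then $|V'-\one_E|\le2\g(V')\le2\g(u)+2|u-V'|$. Now \eqref{close} follows from \eqref{small} and the two claims.
\end{proof}

\section{Proof of the main theorem}

Replacing $u(t,x)$ by $u(Rt,Rx)$ and $\tau(x)$ by $\tau(Rx)/R$ preserves \eqref{eq} and (\textbf{H}), with the same $c_0$. So it is enough to prove each statement for $R=1$.

Suppose that $0\le u_0\le1$ and $u_0=U$ outside $S_1$. By Lemma \ref{shocks} and comparison,
\begin{equation}\label{trap}
\one_{\{\tau<-1\}}\le u(t)\le\one_{\{\tau<1\}}\qquad\text{for all }t\ge0 .
\end{equation}
Hence $u(t)=U$ and $g(u)=0$ outside $S_1$. Let $\tau^*$ be the truncation of $\tau$ to $[-1,1]$. We shall use the weights
\begin{equation}\label{weight}
\omega(x)=\exp\Big(\frac{1+\max|e|}{c_0}\,\tau^*(x)-|x-x_0|\Big),\qquad x_0\in\R^d.
\end{equation}
They are Lipschitz, comparable to $\exp(-|x-x_0|)$, and satisfy $e(s)\cdot\nabla\omega\ge\omega$ a.e. in $S_1$.

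\begin{remark}\label{slice}
Let $X$ be the linear span of $e([0,1])$. If $0\le u_0\le1$, the flux takes its values in $X$. By Fubini's theorem and uniqueness, $u$ is then obtained by solving \eqref{eq} separately on the planes $y+X$, $y\in X^\perp$. By \eqref{tau}, the restriction of $\tau$ to each plane satisfies \eqref{H} with the same $c_0$. The normalization $\tau(0)=0$ plays no role in Lemma \ref{trapped} or in part III.
\end{remark}

\begin{lemma}\label{trapped}
Part II of the Main Theorem holds when $0\le u_0\le1$.
\end{lemma}

\begin{proof}
Let $R=1$ and define
\[
M(T)=\sup_{x_0\in\R^d}\ \sup_{t,t'\ge T}\ \|u(t)-u(t')\|_{L^1(B_1(x_0))}.
\]
This function is non increasing and at most $|B_1|$. We prove that
\begin{equation}\label{M}
M(T)\le C/T .
\end{equation}
By Remark \ref{slice} we may assume that $e([0,1])$ spans $\R^d$. Indeed, for fixed $t,t'$, the bound on each plane can be integrated over $y$.

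Let $\rho=1+2/c_1$, and let $\rho'$ be given by Theorem \ref{structure}. Fix $x_0$ and $T\ge3$ with $M(T)>0$. Testing $u_t=\dv g(u)$ with \eqref{weight}, we get
\begin{equation}\label{flux}
\int_T^{2T}\!\!\int\g(u)\,\omega\le\int_T^{2T}\!\!\int g(u)\cdot\nabla\omega=\int\big(u(T)-u(2T)\big)\,\omega\le CM(T).
\end{equation}
The interval $[T,2T]$ contains at least $T/6$ non overlapping intervals of length $3$. On one of them, the space-time integral of $\g(u)$ over $B_{\rho'}(x_0)$ is at most $CM(T)/T$. By Theorem \ref{structure} there are a lower set $E$ and a time $t_0\in[T,2T]$ such that
\begin{equation}\label{good}
\|u(t_0)-\one_E\|_{L^1(B_\rho(x_0))}\le C\sqrt{M(T)/T}.
\end{equation}

We now show that this bound persists for all later times. Put $O=B_1(x_0)\cap S_1$ and
\[
A^+=(O+K)\setminus E,\qquad A^-=(O-K)\cap E .
\]
The set $A^+$ is an upper set and $A^-$ is a lower set. So $1-\one_{A^+}$ and $\one_{A^-}$ are single shocks. By contraction, the quantities
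\[
\int_{A^+}u=\int\big(u-(1-\one_{A^+})\big)_+,\qquad\int_{A^-}(1-u)=\int(\one_{A^-}-u)_+
\]
are non increasing in $t$. By \eqref{tau}, the sets $A^+\cap\{\tau<1\}$ and $A^-\cap\{\tau>-1\}$ lie in $B_\rho(x_0)$. Using \eqref{trap}, we obtain for $t\ge t_0$
\[
\int_O|u(t)-\one_E|\le\int_{A^+}u(t_0)+\int_{A^-}\big(1-u(t_0)\big)\le\int_{B_\rho(x_0)}|u(t_0)-\one_E| .
\]
On $B_1(x_0)\setminus O$ the solution does not depend on $t$. With \eqref{good} we conclude that
\begin{equation}\label{iterate}
M(2T)\le C\sqrt{M(T)/T}\qquad\text{for }T\ge3 .
\end{equation}
This is trivially true also when $M(T)=0$.

Put $T_j=3\cdot2^j$ and $a_j=T_jM(T_j)$. Then \eqref{iterate} reads $a_{j+1}\le2C\sqrt{a_j}$. By induction $a_j\le\max(a_0,4C^2)$, and \eqref{M} follows.

By \eqref{M}, $u(t)$ converges in $L^1_{\rm loc}$ to a function $U_\infty$, and \eqref{rate2} holds. As a limit of time translates of $u$, the function $U_\infty$ is a time independent solution. The estimate \eqref{flux} does not use the spanning assumption. Dividing it by $T$ and letting $T\to\infty$ gives $\g(U_\infty)=0$. So $U_\infty$ is a single shock.
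\end{proof}

The next lemma removes the values outside $[0,1]$. We follow the strategy of \cite[Section 4]{Se}, with one dimensional comparison in place of the dispersive estimate used there.

\begin{lemma}\label{absorb}
Let $\|u_0\|_\infty\le m$ and $u_0=U$ outside $B_1$. There is $T_0$, depending only on $f,c_0,m$, such that $0\le u(t)\le1$ for $t\ge T_0$.
\end{lemma}

\begin{proof}
By \eqref{reflect} it suffices to prove the upper bound. Let $z_j$ be the one dimensional solution with flux $f_j$ and data $m$ on $(-1,1)$ and $1$ elsewhere. By comparison, $u(t,x)\le z_j(t,x_j)$ for $j=1,\dots,d$. Put $a=f'(1)=e(1)$ and $b=\min_j\lim_{t\to\infty}\|z_j(t)\|_\infty\ge1$. By Lemma \ref{oned}, $f(s)=(s-1)a$ on $[1,b]$, and
\begin{equation}\label{over}
u(t,x)\le1\qquad\text{if }|x-at|>\eta(t),
\end{equation}
where $\eta(t)=o(t)$ depends only on $f$ and $m$.

Take $\beta>b$ and put $v=f(\beta)/\beta$. For $s\in[1,\beta]$ we have
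\[
sf'(s)-f(s)=a+O(\beta-b),\qquad a-v=a/b+O(\beta-b).
\]
Fix $\beta$ so close to $b$ that, almost everywhere,
\begin{equation}\label{beta}
\big(sf'(s)-f(s)\big)\cdot\nabla\tau\ge0\quad\text{for }s\in[1,\beta],\qquad(a-v)\cdot\nabla\tau\ge\frac{c_0}{2b}.
\end{equation}
The function $s\mapsto f(s)\cdot\nabla\tau/s$ is then non positive on $(0,1]$, zero at $1$, and non decreasing on $[1,\beta]$. Hence $(sv-f(s))\cdot\nabla\tau\ge0$ on $[0,\beta]$. By the computation of Lemma \ref{shocks} in the frame moving with velocity $v$, the function $\beta\one_{\{\tau(x-vt)<L\}}$ is a solution for every $L$.

Choose $t_1$ with $\min_j\|z_j(t_1)\|_\infty\le\beta$. By finite speed of propagation, $u(t_1)=U$ outside $B_L$, where $L=1+Ct_1$. So $u(t_1)\le\beta\one_{\{\tau<L\}}$, and by comparison
\begin{equation}\label{behind}
u(t,x)\le0\qquad\text{if } t\ge t_1\text{ and }\tau(x-v(t-t_1))\ge L .
\end{equation}
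If $|x-at|\le\eta(t)$, then \eqref{beta} gives
\[
\tau(x-v(t-t_1))\ge\frac{c_0t}{2b}-\eta(t)-|v|t_1 .
\]
This exceeds $L$ for $t\ge T_0$, with $T_0$ depending only on $f,c_0,m$. For such $t$, every $x$ is covered by \eqref{over} or \eqref{behind}.
\end{proof}

\begin{proof}[Proof of parts I and II of the Main Theorem]
Let $R=1$. In case I, Lemma \ref{absorb} and finite speed of propagation show that $0\le u(T_0)\le1$ and that $u(T_0)=U$ outside $B_{R_1}\subset S_{R_1}$, where $R_1=1+CT_0$. Take $x_*=0$ and $r=2R_1/c_1$ in \eqref{barrier}. By \eqref{barrier2} and comparison, $\one_{E^-}\le u(t)\le\one_{E^+}$ for $t\ge T_0$. So $u(t)=U$ outside $B_r$ for all these times.

Apply Lemma \ref{trapped} from time $T_0$, and cover $B_r$ by finitely many balls of radius $R_1$. This gives \eqref{rate1} for $t\ge2T_0$. For $t\le2T_0$ the left side of \eqref{rate1} is bounded by a constant.

In case II it remains to consider $\tau(x)=\xi\cdot x$. Then $u$ lies between the planar solutions whose data are $\pm m$ in $S_1$ and $U$ outside. Lemma \ref{absorb} applies to them in one dimension, with flux $\xi\cdot f$. Hence $0\le u(T_0)\le1$, and $u(T_0)=U$ outside $S_{1+CT_0}$. We conclude by Lemma \ref{trapped} as before.
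\end{proof}

\begin{proof}[Proof of part III of the Main Theorem]
Let $R=1$. By comparison with translates, $u(t,x+z)\le u(t,x)$ a.e., for all $t\ge0$ and $z\in K$. By the proof of Lemma \ref{shocks} and continuity in time, it suffices to show that $\g(u)=0$ for $t>2/c_0$. By Remark \ref{slice} we may assume that $K$ has interior.

We use a quadratic interaction functional, in the spirit of Glimm \cite{Gl}. Write $u_p=u(t,p)$, $u_q=u(t,q)$ and $\sigma=u_p(1-u_q)$. Then
\[
\pa_t\sigma=\dv_p\big(\sigma(1-u_p)e(u_p)\big)-\dv_q\big(\sigma u_qe(u_q)\big).
\]
Let $\zeta$ be the convolution of $\one_K$ with a mollifier supported in $K$. It is smooth, supported in $K$, and non decreasing along $K$. For $\la>0$ and $\omega$ as in \eqref{weight}, put
\[
\Phi(t,p,q)=\zeta(p-q)\,\omega(p)\exp\big(\la(\tau(p)-\tau(q)+c_0t)\big).
\]
At a.e. pair with $\sigma\ne0$ and $p-q\in K$, we have $u_p\le u_q$. By \eqref{trap} and \eqref{tau}, we also have $p,q\in S_1$ and $c_1|p-q|\le\tau(p)-\tau(q)\le2$. In particular the integrals below converge. At these pairs $e(s)\cdot\nabla_p\Phi\ge\la c_0\Phi$ and $e(s)\cdot\nabla_q\Phi\le-\la c_0\Phi$. Therefore
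\[
\frac{d}{dt}\iint\sigma\Phi\,dp\,dq\le\la c_0\iint\sigma\Phi\,\big(1-(1-u_p)-u_q\big)\,dp\,dq\le0 .
\]
It follows that
\[
\iint\sigma(t,p,q)\,\zeta(p-q)\,\omega(p)\,dp\,dq\le C\exp\big(\la(2-c_0t)\big).
\]
Let $t>2/c_0$. Send $\la\to\infty$, and then let $\zeta\to\one_K$. We find $u(t,q+z)(1-u(t,q))=0$ for a.e. $(q,z)\in\R^d\times K$. Letting $z\to0$ and using the continuity of translations in $L^1_{\rm loc}$, we get $\g(u(t))=0$.
\end{proof}

\noindent\textbf{Counter examples (proof of Theorem \ref{opt}):} We insert into the front a flat piece which violates the Lax inequality by $\delta$. The data are then at distance of order $\delta$ from all single shocks, while the solution moves only at speed $\delta^2$.

\medskip
\noindent 1. By scaling let $R=1$. Take $E^\pm$ from \eqref{barrier} with $x_*=0$, $r=1$, and put $D=E^+\setminus E^-$. For small $\delta>0$ let $\nu_\delta=\nu-\delta n$, so that $|\nu_\delta|$ is comparable to $|\nu|$. By (\textbf{S}) and \eqref{n},
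\begin{equation}\label{nudelta}
\nu_\delta\cdot e(0)\le-\delta,\qquad-\nu_\delta\cdot g(s)\le\g(s)(C\delta-s)\le C_2\delta^2\quad\text{for }s\in[0,1].
\end{equation}
Define
\[
A=E^-\cup\big(D\cap\{\nu_\delta\cdot x<0\}\big),\qquad u_0=\one_A .
\]
Then $\one_{E^-}\le u(t)\le\one_{E^+}$, so $u(t)=U$ outside $B_1$ for all $t$.

Let $z=\la_0e(0)$ with $\la_0>0$ and $|z|=c_1/4$. The set $G=\{x\in B_{c_1/4}:0\le\nu_\delta\cdot x<\la_0\delta\}$ has measure at least $2c_2\delta$, for some $c_2>0$. For $x\in G$, both $x$ and $x+z$ lie in $D$ by \eqref{barrier2}. By \eqref{nudelta}, $u_0(x)=0$ and $u_0(x+z)=1$. Every single shock satisfies $V(x+z)\le V(x)$ a.e. Hence
\begin{equation}\label{far}
\|u_0-V\|_{L^1(B_1)}\ge c_2\delta\qquad\text{for every single shock }V .
\end{equation}

Next let $z\in K$, $x\notin A$ and $x+z\in A$. Since $E^\pm$ are lower sets, both points lie in $D$, and so $0\le\nu_\delta\cdot x<-\nu_\delta\cdot z$. Taking $z=\la g(s)$ with $\la>0$, we get for all $s\in[0,1]$
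\[
\one_A(x+\la g(s))-\one_A(x)\le\one_{\Sigma_\la}(x),\qquad\Sigma_\la=\{x\in B_1:\ 0\le\nu_\delta\cdot x<C_2\delta^2\la\}.
\]
Let $\phi$ be a mollifier in $\R^d$ and $a=\one_A*\phi$. Then
\[
g(s)\cdot\nabla a\le\mu:=\liminf_{j\to\infty}j\,\one_{\Sigma_{1/j}}*\phi\qquad\text{for all }s\in[0,1],
\]
and $\int\mu\le C\delta^2$ by Fatou's lemma. The functions $u-u_0$ and $g(u)$ vanish outside $B_1$, so the equation gives
\[
\int(u(t)-u_0)(1-2a)\,dx=2\int_0^t\!\!\int g(u)\cdot\nabla a\le C_3\delta^2t .
\]
Letting $\phi$ tend to the Dirac mass, we obtain $\|u(t)-u_0\|_1\le C_3\delta^2t$. Together with \eqref{far},
\[
\|u(T)-V\|_{L^1(B_1)}\ge c_2\delta-C_3\delta^2T .
\]
For $T\ge1$ choose $\delta=\delta_0/T$, with $\delta_0$ a small constant. This proves part 1. The constants depend only on $f,c_0,\nu$. So the construction works in every ball $B_r(x_*)$ with $\tau(x_*)=0$, and the solution remains equal to $U$ outside that ball.

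\medskip
\noindent 2 and 3. Since $e(0)\ne0$, (\textbf{S}) forces $d\ge2$. By \eqref{tau}, $\tau$ takes both signs on every sphere centred at $0$. Hence there are points $x_j$ with $|x_j|=1/(2j)$ and $\tau(x_j)=0$. With $r_j=1/(10j^2)$, the closures of the balls $B_{r_j}(x_j)$ are disjoint and lie in $B_1$.

Given times $t_j\ge1$, let $u_j$ be the solution of part 1 for the ball $B_{r_j}(x_j)$ and the time $t_j$. The entropy inequalities are local, so $U+\sum_{j\le J}(u_j-U)$ is a solution for each $J$. Its limit $u$ as $J\to\infty$ is a solution too, and it equals $U$ outside $B_1$. By contraction,
\[
\|u(t)-U_\infty\|_1\ge\|u(t_j)-U_\infty\|_1\ge c\,j^{-2d-2}\,t_j^{-1}\qquad\text{for }t\le t_j .
\]
The choice $t_j=2^j$ gives part 2. For part 3 choose $t_j\to\infty$ with $\vartheta(t_j)\le j^{-2d-3}$. \qed

\section{Appendix}

We prove here the auxiliary lemmas used above.

\begin{proof}[Proof of Lemma \ref{orthant}]
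Write $Z=Z^-\cap Z^+$, with $Z^-$ a lower set and $Z^+$ an upper set. After a translation, $Z\subset Q=(0,a)^l$. Let $A\ge\sup_Z|w|+(1+L)\sup_Z\alpha$. Define $\bar w$ on $Q$ to be $w$ on $Z$, $A$ on $Z^-\setminus Z^+$, and $-A$ outside $Z^-$.

A line in the $i$th coordinate direction meets, in this order, $Z^-\setminus Z^+$, an interval $J\subset Z$, and the complement of $Z^-$. Some of these parts may be empty. On $J$ the function $W_i(\la)-\int_{\inf J}^\la\alpha$ is non increasing, takes values in $[-A,A]$, and differs from $w$ by at most $\alpha+\int_J\alpha$. So on this line the $L^1$ distance from $\bar w$ to the non increasing functions is at most $(1+L)\int_J\alpha$.

Let $\mathcal R_i$ be the non increasing rearrangement along these lines, defined at every point of each line by $\mathcal R_i\phi(\la)=\inf\{s:|\{\phi>s\}|\le\la\}$. It maps bounded Borel functions to bounded Borel functions. On each line it preserves order, contracts the $L^1$ distance, and fixes non increasing functions a.e. Hence
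\[
\|\mathcal R_i\bar w-\bar w\|_{L^1(Q)}\le2(1+L)\int_Z\alpha .
\]
Since $\mathcal R_i$ preserves order, it preserves monotonicity in the other variables. So $Y=\mathcal R_1\cdots\mathcal R_l\bar w$ is non increasing in every variable. Finally,
\[
\|Y-\bar w\|_1\le\sum_i\|\mathcal R_1\cdots\mathcal R_i\bar w-\mathcal R_1\cdots\mathcal R_{i-1}\bar w\|_1\le\sum_i\|\mathcal R_i\bar w-\bar w\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
For $F\in C(\Gamma)$ define
\[
\mathcal J(F)=\inf\Big\{\int_\Omega a\,dx:\ a\in C(\Omega),\ a(p)+a(q)\ge F(p,q)\text{ on }\Gamma\Big\}.
\]
As $\Gamma$ contains the diagonal, $\mathcal J$ is finite and sublinear. By the Hahn--Banach theorem there is a linear functional $\pi\le\mathcal J$ with $\pi(h)=\mathcal J(h)$. If $F\le0$ then $\mathcal J(F)\le0$, so $\pi$ is a non negative measure on the compact set $\Gamma$. Taking $F=\pm(a(p)+a(q))$ shows that its marginals add up to Lebesgue measure on $\Omega$.

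Let $a$ be admissible for $\mathcal J(h)$. Then $a\ge0$, since $h$ vanishes on the diagonal. Put
\[
V_a(x)=\max\Big(0,\ \sup\{w(p)-a(p)-\kappa(p-x):\ p\in\Omega,\ p-x\in P\}\Big).
\]
This function is upper semicontinuous, and it belongs to $\mathcal V$ because $\kappa$ is subadditive. On $\Omega$, the choice $p=x$ gives $V_a\ge w-a$, and the admissibility of $a$ gives $V_a\le w+a$. Hence
\[
\inf_{V\in\mathcal V}\int_\Omega|V-w|\le\mathcal J(h)=\int h\,d\pi .
\]
The infimum is attained. Indeed, by Mazur's lemma there is a minimizing sequence which converges a.e. in $\Omega$, and its pointwise upper limit $V$ lies in $\mathcal V$. For this $V$,
\begin{align*}
\int_\Omega|V-w|\le\int h\,d\pi&=\int\big[(w-V)(p)-(w-V)(q)\big]\,d\pi-\int\big[\kappa(p-q)-V(p)+V(q)\big]\,d\pi\\
&\le\int_\Omega|V-w|-\int\big[\kappa(p-q)-V(p)+V(q)\big]\,d\pi .
\end{align*}
The last integrand is non negative. This gives \eqref{tight} and \eqref{value}.
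\end{proof}

\begin{lemma}\label{oned}
Let $F\in C^1(\R)$ and $m\ge1$. Let $z$ be the solution of $z_t+F(z)_y=0$ with data $m$ on $(-1,1)$ and $1$ elsewhere, and put $b=\lim_{t\to\infty}\|z(t)\|_\infty$. Then $F$ is affine on $[1,b]$, and there is $\eta(t)=o(t)$ such that $z(t,y)=1$ for $|y-F'(1)t|>\eta(t)$.
\end{lemma}

\begin{proof}
Fix $t_0$, put $\beta=\|z(t_0)\|_\infty\ge b$, and choose $Y$ with $z(t_0)=1$ outside $[-Y,Y]$. By comparison, $1\le z(t_0+t,y)\le\min(s_1,s_2)$. Here $s_1$ is the value at $(t,y)$ of the Riemann solution which jumps from $1$ to $\beta$ at $-Y$, and $s_2$ is that of the one which jumps from $\beta$ to $1$ at $Y$. Put $\xi_1=(y+Y)/t$ and $\xi_2=(y-Y)/t$. By the classical formula for the Riemann problem \cite{Os}, for a.e. $y$,
\[
s_1\text{ minimizes }F(s)-\xi_1s,\qquad s_2\text{ maximizes }F(s)-\xi_2s\qquad\text{over }[1,\beta].
\]
In particular $z(t_0+t,y)=1$ unless
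\begin{equation}\label{supp}
-Y+t\min_{[1,\beta]}F'\le y\le Y+t\max_{[1,\beta]}F' .
\end{equation}

Suppose $b>1$ and let $0<\delta<b-1$. For each $t\ge Y$ there is a set of $y$ of positive measure on which $s_1,s_2\in[b-\delta,\beta]$. For these $y$, \eqref{supp} gives $|\xi_1|\le C$, with $C$ depending only on $F$ and $m$. The oscillation of $F(s)-\xi_1s$ on $[1,\beta]$ is then at most
\[
C\big(|s_1-s_2|+|\xi_1-\xi_2|\big)\le C(\beta-b+\delta+2Y/t).
\]
Let $t\to\infty$, then $\delta\to0$ and $t_0\to\infty$. We find that on $[1,b]$ the function $F$ is a uniform limit of affine functions, hence affine.

Whether or not $b>1$, the minimum and the maximum in \eqref{supp} therefore tend to $F'(1)$ as $t_0\to\infty$. This gives the second assertion.
\end{proof}

\end{document}
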